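\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tabularx,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}

\title{Complete Coverings of Lee Spheres\\ Exist for Every Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete covering surrounds the Lee sphere of radius $r$ in $\Z^n$ by nonoverlapping translates so that no lattice point adjacent to it is left uncovered. Zhang and Zhou found an example for $(n,r)=(3,2)$ and asked whether there are examples in further dimensions. We prove that, for every $r\ge2$, complete coverings exist in all sufficiently large dimensions $n$ with $2n\equiv1$ or $2\pmod{r+1}$. Moreover, any given partial configuration can be completed in all sufficiently large dimensions of this form. Hence there is no radius for which the Golomb--Welch conjecture follows from the first shell around one codeword.

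We also show that a congruence hypothesis cannot be avoided. For infinitely many radii, complete coverings fail to exist in all large dimensions of an arithmetic progression. For instance, when $r=9$ and $n$ is large, they exist for $n\equiv1\pmod5$ and do not exist for $n\equiv30,35\pmod{55}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Lee weight} of $x\in\Z^n$ is $\wt(x)=\sum_i|x_i|$, and its \emph{support} $\supp(x)$ is the set of coordinates at which it is nonzero. We write
\[
 S^n(t)=\{x\in\Z^n:\wt(x)=t\},
 \qquad
 B^n(r)=\{x\in\Z^n:\wt(x)\le r\}
\]
for the \emph{Lee shell} and the \emph{Lee sphere}. A \emph{perfect Lee code} of radius $r$ is the set of centers of a tiling of $\Z^n$ by translates of $B^n(r)$.

Golomb and Welch \cite{GW} found such tilings for $n\le2$ and for $r=1$, and conjectured that no other parameters occur. The first fifty years of work on this conjecture are surveyed by Horak and Kim \cite{HK}. Leung and Zhou \cite{LZ} settled the lattice case of radius two, and a recent preprint of Chen, Huang, and Luo \cite{CHL} proves the full conjecture by averaging over a hypothetical tiling.

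These results leave open whether a single Lee sphere can be surrounded without a gap. This local problem was considered by \v{S}pacapan \cite{Sp} for products of cycles and paths, and by Zhang and Zhou \cite{ZZ} for $\Z^n$.

\begin{definition}[\cite{ZZ}]
The \emph{shadow} of $z\in S^n(2r+1)$ is
\[
 D(z)=S^n(r+1)\cap\bigl(B^n(r)+z\bigr).
\]
A set $\Omega\subseteq S^n(2r+1)$ is a \emph{complete covering of $B^n(r)$} if the shadows of its members partition $S^n(r+1)$.
\end{definition}

The spheres centered at $\Omega\cup\{0\}$ are then pairwise disjoint \cite[Section II]{ZZ}. Zhang and Zhou excluded complete coverings for $n\ge8$ and $r$ above roughly $\sqrt{2n}$. For fixed $r$, they used codes of Liu and Shangguan \cite{LS} to cover a $1-o(1)$ proportion of the shell. Their only exact example with $n\ge3$ and $r\ge2$ has $(n,r)=(3,2)$, and they asked whether complete coverings exist in further dimensions.

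Our first main result answers this question for every radius. We regard $\Z^m$ as a subset of $\Z^n$ for $n\ge m$.

\begin{theorem}\label{thm:main}
Let $r\ge2$. A complete covering of $B^n(r)$ exists for every sufficiently large $n$ satisfying
\begin{equation}\label{eq:admissible}
 2n\equiv1\ \text{ or }\ 2\pmod{r+1}.
\end{equation}
More generally, if $\Omega_0\subseteq S^m(2r+1)$ has pairwise disjoint shadows, then $\Omega_0$ is contained in a complete covering of $B^n(r)$ for every $n\ge n_0(r,m)$ satisfying \eqref{eq:admissible}.
\end{theorem}

Condition \eqref{eq:admissible} holds whenever $n\equiv1\pmod{r+1}$. It means $3\nmid n$ for $r=2$, and it means that $n$ is odd for $r=3$. The second main result shows that it cannot simply be deleted.

\begin{theorem}\label{thm:non}
Let $r\ge5$. No complete covering of $B^n(r)$ exists if $n$ is sufficiently large and
\[
 2n=(r+1)\beta,\qquad \beta\in\Z,\qquad(\beta-1)^2\equiv3\pmod{r+2}.
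\]
\end{theorem}

The last congruence is solvable, for example, whenever $r+2$ is a prime congruent to $\pm1$ modulo $12$. For each such radius, both existence and nonexistence occur in a set of dimensions of positive density. Table~\ref{tab} compares the two theorems with earlier results.

\begin{table}[H]
\caption{Results on complete coverings}\label{tab}
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}p{0.2\textwidth}Xp{0.27\textwidth}@{}}
\toprule
Source & Parameter condition & Conclusion\\
\midrule
Golomb--Welch \cite{GW} & $n\le2$ or $r=1$ & Existence\\
Zhang--Zhou \cite{ZZ} & $(n,r)=(3,2)$ & Existence\\
Zhang--Zhou \cite{ZZ} & $n\ge8$ and $2n\le r^2+\lfloor25r/34\rfloor-3$ & Nonexistence\\
Zhang--Zhou \cite{ZZ} & $r$ fixed and $n\to\infty$ & Proportion $1-o(1)$ covered\\
Theorem~\ref{thm:main} & $n$ large and $2n\equiv1,2\pmod{r+1}$ & Existence\\
Theorem~\ref{thm:non} & $r\ge5$, $n$ large, $2n=(r+1)\beta$, $(\beta-1)^2\equiv3\pmod{r+2}$ & Nonexistence\\
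\bottomrule
\end{tabularx}
\end{table}

\begin{remark}\label{rem:method}
A complete covering is a signed multiset analogue of a Steiner system $S(r+1,2r+1,n)$. Steiner systems exist by the theorem of Keevash \cite{Ke}, which was reproved and extended by Glock, K\"uhn, Lo, and Osthus \cite{GKLO}; see \cite{WLS} for generalized Steiner systems. In those settings, all objects to be covered have the same support size. Here the support sizes range from $1$ to $r+1$. The centers covering points of small support must also create the divisibility conditions for points of larger support, and there are barely enough of them to do so.

Indeed, if $a\in S^n(r)$ is adjacent to $k$ of the surrounding spheres, then $(r+1)k-2n+|\supp(a)|$ is a nonnegative integer whose residue modulo $r+1$ is prescribed. The counting identities of \cite{ZZ} show that its mean over $S^n(r)$ is only $r$. Condition \eqref{eq:admissible} says that the prescribed residue is less than $r$ for all support sizes from $2$ to $r$. Proposition~\ref{prop:standard} shows that the other divisibility conditions then also leave room.

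We use one decomposition theorem from \cite{GKLO} without proof. The passage from signed to actual solutions follows the splitting and elimination method of Keevash \cite{Ke,KeShort}. Symmetric functions and the residue of $2n$ modulo $r+1$ also appear in \cite{CHL}, where they serve to exclude tilings.
\end{remark}

In coding terms, Theorem~\ref{thm:main} gives constant-Lee-weight codes of weight $2r+1$ and distance at least $2r+2$ which meet the shadow-packing bound of \cite{ZZ} with equality. It also shows that every code with this weight and distance is a subcode of a longer code meeting the bound.

Section~\ref{sec:prelim} introduces the combinatorial and algebraic tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:constructions} and Theorem~\ref{thm:non} in Section~\ref{sec:non}. Section~\ref{sec:conclusion} lists consequences and open cases. One computation is postponed to the appendix.

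\section{Preliminaries}\label{sec:prelim}

Fix $r\ge2$. Until Subsection~\ref{sec:global} we do not fix a dimension: a \emph{vector} is a finitely supported integer vector on an infinite set of coordinates. A coordinate is \emph{new} if it has not yet occurred in the construction. A \emph{copy} of an object is its image under a signed permutation of the coordinates. All combinations are finite formal sums with integer coefficients, and a finite set is identified with the formal sum of its elements.

\subsection{Shadows, levels, and traces}

A \emph{point} is a vector of weight $r+1$, and a \emph{center} is a vector of weight $2r+1$. The \emph{type} of a vector is the partition formed by the absolute values of its nonzero entries. An entry $\pm1$ is a \emph{unit}. Write $x\preceq z$ if every $x_i$ lies between $0$ and $z_i$. The equality case of the triangle inequality gives, as in \cite{ZZ},
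\[
 D(z)=\{x:\wt(x)=r+1,\ x\preceq z\}.
\]
We extend $D$ additively to combinations of centers.

For $0\le j\le r+1$, a center has \emph{level} $j$ if its support has size $r+j$. Put
\[
 \cL_j=\{Df: f\text{ is a combination of centers of level at least }j\},
 \qquad \cL_{r+2}=\{0\}.
\]

A \emph{$j$-flag} is a pair $(a,\lambda)$, where $a$ is a vector with $|\supp(a)|=j$ and $\lambda$ is a partition of $2r+1-\wt(a)$ into exactly $r$ parts. The flag is \emph{primary} if $\lambda=(1^r)$, that is, if $a$ is a point. It is \emph{tight} if $a$ and $\lambda$ together contain at least $r$ units. Let $b(\lambda)$ be the number of distinct orderings of the parts of $\lambda$.

Let $z$ have level $j$, and let $J$ be a $j$-subset of $\supp(z)$. The \emph{trace} of $z$ on $J$ is the flag $(a,\lambda)$ in which $a=z|_J$ and $\lambda$ is the type of $z-a$. We denote the sum of all traces of $z$ by $\partial z$, and extend $\partial$ additively.

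\begin{lemma}\label{lem:level}
Let $f$ be a combination of centers of level $j$, and let $x$ be a point. Then $(Df)(x)=0$ if $|\supp(x)|<j$, and $(Df)(x)=(\partial f)(x,(1^r))$ if $|\supp(x)|=j$.
\end{lemma}

\begin{proof}
A point of $D(z)$ arises from $z$ by removing weight $r$. This deletes at most $r$ coordinates from the support, with equality exactly when $r$ units are removed.
\end{proof}

\subsection{Regular hypergraphs}

A \emph{hypergraph} is a finite family $F$ of sets of at most $r+1$ coordinates, called edges. The empty set may be an edge. Let $F^{(j)}$ be the $j$-graph of edges of size $j$, and let
\[
 S(F)=\{x:\wt(x)=r+1,\ \supp(x)\in F\}.
\]
For a set $I$, let $d_F(I)$ count the edges of size $|I|+1$ containing $I$. Given integers $\nu\ge r+1$ and $M\ge1$, we call $F$ \emph{$(\nu,M)$-regular} if
\begin{equation}\label{eq:regular}
 d_F(I)\equiv(\nu-|I|)\,\mathbf 1_{\{I\in F\}}\pmod M
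 \qquad\text{whenever }|I|\le r.
\end{equation}
This condition is additive in $F$. If $n\equiv\nu\pmod M$, it holds for the hypergraph $K_n$ of all subsets of $\{1,\dots,n\}$ of size at most $r+1$. Note that $S(K_n)=S^n(r+1)$.

For $j\ge1$, a $j$-graph $N$ is \emph{$M$-null} if $M\mid d_N(I)$ for every $(j-1)$-set $I$. If also $j!\mid M$, double counting shows that
\begin{equation}\label{eq:null}
 \#\{J\in N:J\supseteq I\}\equiv0\pmod{M/j!}
 \qquad\text{whenever }|I|<j.
\end{equation}
A complete $j$-partite $j$-graph with parts of size $M$ is $M$-null. The \emph{cone} over $N$ is
\[
 N^*=\{J\cup X':J\in N,\ X'\subseteq X,\ j+|X'|\le r+1\},
\]
where $X$ is a set of $\nu-j$ new coordinates.

\begin{lemma}\label{lem:cone}
The cone over an $M$-null $j$-graph is $(\nu,M)$-regular.
\end{lemma}

\begin{proof}
Let $|I|\le r$. If $I\setminus X\in N$, then $I\in N^*$ and $d_{N^*}(I)=|X\setminus I|=\nu-|I|$. Otherwise $I\notin N^*$. In that case $d_{N^*}(I)$ equals $d_N(I\setminus X)$ if $|I\setminus X|=j-1$, and is zero if not.
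\end{proof}

The next statement is the case $p=1$ of \cite[Theorem 9.6]{GKLO}, with a stronger divisibility hypothesis. For $\Delta(H)$ one may take the product of the entries of the divisibility vector of $H$.

\begin{theorem}[Glock, K\"uhn, Lo, and Osthus]\label{thm:GKLO}
Let $j\ge1$, and let $H$ be a nonempty $j$-graph on more than $j$ vertices, some of which may be isolated. There are positive integers $\Delta(H),\kappa$ and a real $\gamma>0$ such that the following holds for all large $n$. Let $G$ be a $j$-graph and $\mathcal O$ a $(j+1)$-graph on the same $n$ vertices. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every set of fewer than $j$ vertices, the number of edges of $G$ containing it is divisible by $\Delta(H)$;
\item every $(j-1)$-set lies in at least $(1-\gamma)n$ edges of $G$;
\item every $j$-set lies in at most $\gamma n$ edges of $\mathcal O$.
\end{enumerate}
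Then $G$ has an edge decomposition into copies of $H$ such that two copies share at most $j$ vertices, every $j$-set lies in the vertex sets of at most $\kappa$ copies, and the vertex set of no copy contains an edge of $\mathcal O$.
\end{theorem}

\subsection{Generating polynomials of types}

Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions \cite{Mac}, with $\deg h_k=k$ and $h_0=1$, and let $\Lambda_d$ be its part of degree $d$. Put $h_y=\prod_ih_{|y_i|}$ for a vector or partition $y$. Let $\fm=(h_1,h_2,\dots)$, so that $\fm^\ell$ is spanned by the $h_\lambda$ with at least $\ell$ parts. For a vector $a$ and a combination $\varphi$ of vectors, define
\[
 \Phi_a(\varphi)=\sum_{x\succeq a}\varphi(x)\,h_{x-a}.
\]
For $\Theta\in\Lambda$, let $T\Theta$ be the coefficient of $t^r$ after the substitution $h_k\mapsto h_k+th_{k-1}+\dots+t^k$. Thus $Th_y$ lists the ways of removing weight $r$ from $y$. Hence every combination $f$ of centers satisfies
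\begin{equation}\label{eq:T}
 \Phi_a(Df)=T\Phi_a(f).
\end{equation}

As usual, define $e_k$ by $\bigl(\sum_k(-1)^ke_ku^k\bigr)\bigl(\sum_kh_ku^k\bigr)=1$, and put $e_\mu=\prod_ie_{\mu_i}$. The $e_\mu$ form a basis of $\Lambda$, and
\begin{equation}\label{eq:eh}
 e_k\equiv(-1)^{k-1}h_k\pmod{\fm^2}\qquad(k\ge1).
\end{equation}
The substitution above divides $\sum_kh_ku^k$ by $1-tu$, so it sends $e_k$ to $e_k+te_{k-1}$. If $\mu$ has at most $r+k$ parts and is padded with zeros to length $r+k$, it follows that
\begin{equation}\label{eq:rho}
 \rho_k(e_\mu):=Te_{\mu+(1^{r+k})}
 =\sum_{K\subseteq\{1,\dots,r+k\},\ |K|=k}e_{\mu+\mathbf 1_K}.
\end{equation}
Put $\cR=T(\fm^{r+1})$. Then $\rho_0(e_\mu)=e_\mu$, and $\rho_k(e_\mu)\in\cR$ for $k\ge1$.

\begin{lemma}\label{lem:inverse}
For $0\le d\le r+1$, there is an additive map $T':\Lambda_d\to\fm^r\cap\Lambda_{r+d}$ with $TT'=\mathrm{id}$.
\end{lemma}

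\begin{proof}
Since $\Lambda_d$ is free, it suffices to prove surjectivity. The case $k=0$ of \eqref{eq:rho} gives every $e_\mu$ with at most $r$ parts. The only other basis element is $e_1^{r+1}=\rho_1(e_1^r)-re_2e_1^{r-1}$.
\end{proof}

Given an ordered set $Y$ of $2r+1$ coordinates, let $y_\lambda$ be the vector with entries $\lambda_1,\lambda_2,\dots$ on $Y$.

\begin{lemma}\label{lem:realize}
Let $J$ be a $j$-set disjoint from $Y$. For each $a$ with support $J$ and weight at most $r+1$, let $\Theta_a\in\fm^r\cap\Lambda_{2r+1-\wt(a)}$. There is a unique combination $f_J$ of centers $a+y_\lambda$ of level at least $j$, with $a$ as above, such that $\Phi_a(f_J)=\Theta_a$ for all these $a$. If $\lambda$ has exactly $r$ parts, then $f_J(a+y_\lambda)$ is the coefficient of $h_\lambda$ in $\Theta_a$.
\end{lemma}

\begin{proof}
In terms of $\Xi_a=\sum_\lambda f_J(a+y_\lambda)h_\lambda$, the requirement is
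\[
 \Xi_a=\Theta_a-\sum_{a'\succeq a,\ a'\ne a}h_{a'-a}\,\Xi_{a'}.
\]
This determines $\Xi_a\in\fm^r$ by descending induction on $\wt(a)$, and the sum on the right lies in $\fm^{r+1}$.
\end{proof}

By uniqueness, $f_J$ is additive in the data $(\Theta_a)$, and its construction commutes with signed permutations of the coordinates outside $Y$.

\section{Constructions of Complete Coverings}\label{sec:constructions}

For each $j$, we construct a regular hypergraph $F_j$ whose smallest edges have size $j$ and for which $S(F_j)$ is partitioned by shadows. These pieces are built one level at a time, with an unlimited supply of new coordinates. We then decompose $K_n$ into copies of $F_0,\dots,F_{r+1}$.

\subsection{Signed solutions}

The first lemma plays the role of the theorem on integral designs \cite{GJ,Wi}.

\begin{lemma}\label{lem:lattice}
There is a positive integer $m_0=m_0(r)$ with the following property. Let $0\le j\le r+2$, and let $\varphi$ be a combination of points of support size at least $j$. If $\Phi_a(\varphi)\equiv0\pmod{m_0}$ for all $a$ with $|\supp(a)|<j$, then $\varphi\in\cL_j$.
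\end{lemma}

\begin{proof}
We first choose $m_0$. Let $x$ be a point of support size $j$ with $k$ units. Extend these units to a set of $2k+r$ signed unit vectors by using new coordinates. Adding any $k+r$ of them to the nonunit part of $x$ gives a center of level $j$. The inclusion matrix of $k$-subsets against $(k+r)$-subsets of a $(2k+r)$-set is nonsingular \cite{Go}. By Lemma~\ref{lem:level}, some element of $\cL_j$ therefore equals a positive multiple of $\mathbf 1_x$ plus a combination of points of larger support. By descending induction on $j$, a positive multiple of $\mathbf 1_x$ lies in $\cL_j$. There are finitely many types, so we may choose $m_0$ with
\begin{equation}\label{eq:decoder}
 m_0\mathbf 1_x\in\cL_{|\supp(x)|}\qquad\text{for every point }x.
\end{equation}

We prove the lemma by descending induction on $j$; for $j=r+2$ we have $\varphi=0$. Let $j\le r+1$, and let $Y$ be new. For each $j$-set $J$ outside $Y$, apply Lemma~\ref{lem:realize} with $\Theta_a=T'\Phi_a(\varphi)$. The sum $f=\sum_Jf_J$ is finite. We claim that
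\begin{equation}\label{eq:claim}
 \Phi_c(\varphi-Df)\equiv0\pmod{m_0}\qquad\text{whenever }|\supp(c)|\le j.
\end{equation}
We may assume that $\wt(c)\le r+1$. Put $I=\supp(c)\setminus Y$. If $|I|=j$, then $\Phi_c(f)=\Phi_c(f_I)=T'\Phi_c(\varphi)$, and \eqref{eq:claim} follows from \eqref{eq:T}.

Suppose that $|I|<j$. Then $\Phi_c(\varphi)\equiv0$, either by hypothesis or because $\supp(c)$ meets $Y$. For $\supp(a)\subseteq I$, put $\Psi_a=\sum_{x|_I=a}\varphi(x)h_{x-a}$. Since
\[
 \Phi_a(\varphi)=\sum_{a'\succeq a,\ \supp(a')\subseteq I}h_{a'-a}\Psi_{a'},
\]
descending induction on $\wt(a)$ gives $\Psi_a\equiv0\pmod{m_0}$. The coefficients of the $\Psi_a$ are the sums of $\varphi$ over the orbits of the group of signed permutations of the coordinates outside $I\cup Y$. The map $\varphi\mapsto\Phi_c(f)$ is defined on all combinations of points outside $Y$, is additive, and is invariant under this group. Its value is therefore a $\Lambda$-linear combination of those orbit sums. Thus $\Phi_c(f)\equiv0$, which proves \eqref{eq:claim}.

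Taking $c$ to be a point in \eqref{eq:claim}, we see that the part of $\varphi-Df$ on points of support size $j$ is divisible by $m_0$. It lies in $\cL_j$ by \eqref{eq:decoder}. The remaining part satisfies the hypothesis for $j+1$, and so lies in $\cL_{j+1}$. Hence $\varphi\in\cL_j$.
\end{proof}

Put $m_1=(r+1)!\,(2r+1)!\,m_0$. Until the end of Subsection~\ref{sec:pieces}, fix a positive multiple $M$ of $m_1$ and an integer $\nu\ge r+1$ with $2\nu\equiv1$ or $2\pmod{r+1}$. The words \emph{regular} and \emph{null} refer to these parameters.

\subsection{Standard multiplicities}

For $1\le\wt(a)\le r+1$, let $\Gamma_a=\Phi_{a'}(S^\nu(r+1))$, where $a'$ is any copy of $a$ in $\Z^\nu$. The following proposition solves the equations \eqref{eq:T} with few traces of each tight flag. It is the only place where the congruence on $\nu$ is used.

\begin{proposition}\label{prop:standard}
For $1\le\wt(a)\le r+1$, there is $\Theta_a\in\fm^r\cap\Lambda_{2r+1-\wt(a)}$, depending only on the type of $a$, such that $T\Theta_a=\Gamma_a$ and the following holds. For each flag $(a,\lambda)$, the coefficient $s(a,\lambda)$ of $h_\lambda$ in $\Theta_a$ is nonnegative. It equals $1$ if the flag is primary, and it is less than $b(\lambda)$ if the flag is tight and not primary.
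\end{proposition}

\begin{proof}
Put $d=r+1-\wt(a)\le r$. If $d=0$, take $\Theta_a=h_1^r$. Let $d\ge1$. The flags $(a,\lambda)$ correspond to the partitions $\mu$ of $d$ through $\lambda=\mu+(1^r)$. Such a flag is tight exactly when $a$ has at least as many units as $\mu$ has parts. Write $b_\mu=b(\lambda)$. It suffices to solve
\begin{equation}\label{eq:residue}
 (-1)^d\Gamma_a\equiv\sum_\mu x_\mu e_\mu\pmod{\cR}
\end{equation}
in nonnegative integers with $x_\mu<b_\mu$ for the tight flags. Indeed, we then take $\Theta_a$ to be $(-1)^d\sum_\mu x_\mu e_{\mu+(1^r)}$ plus a suitable element of $\fm^{r+1}$, and \eqref{eq:eh} gives $s(a,\lambda)=x_\mu$.

Let $\mu\ne(1^d)$ have $k$ parts equal to its largest part $\mu_1$, and $l$ parts equal to $\mu_1-1$. Obtain $\mu'$ by lowering the $k$ largest parts by one. Then $\rho_k(e_{\mu'})$ equals $\binom{k+l}{k}e_\mu$ plus lexicographically smaller terms, and $\binom{k+l}k\le b_\mu$. Treating the partitions in decreasing lexicographic order, we obtain $0\le x_\mu<b_\mu$ for every $\mu\ne(1^d)$.

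Since $\rho_d(1)=\binom{r+d}de_1^d$, the element $e_1^d$ has finite order $\omega$ modulo $\cR$, and we may arrange that $0\le x_{(1^d)}<\omega$. This finishes the proof unless the flag for $(1^d)$ is tight. Assume that it is. Then $a$ has at least $d$ units, so $2d\le r+1$.

If $d\ge3$, Lemma~\ref{lem:order} in the appendix gives $\omega\le\binom rd=b_{(1^d)}$, as required.

If $d=1$, then $a$ has weight $r\ge2$ and contains a unit, so $j=|\supp(a)|$ satisfies $2\le j\le r$. Here $\Gamma_a=(2\nu-j)e_1$ and $(r+1)e_1\in\cR$. We may therefore take $x_{(1)}=j-1$ or $j-2$, according as $2\nu\equiv1$ or $2$. Both values are less than $b_{(1)}=r$.

If $d=2$, then $r\ge3$, and we choose both coefficients again. The group $\cR$ contains $e_2+re_1^2$ and $\binom{r+2}2e_1^2$. Thus \eqref{eq:residue} holds once $x_{(1,1)}-rx_{(2)}$ has a certain residue modulo $\binom{r+2}2$. The choices $0\le x_{(1,1)},x_{(2)}<r$ respect both bounds and give $r^2$ consecutive values. This covers all residues when $r\ge4$. When $r=3$, only the residue $3$ modulo $10$ is missed. In that case $a$ has type $(1,1)$, and $h_2=e_1^2-e_2\equiv4e_1^2$ gives
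\[
 \Gamma_a=(2\nu-2)h_2+\Bigl(\tbinom{2\nu-2}2-(\nu-2)\Bigr)h_1^2
 \equiv(2\nu^2+2\nu-3)e_1^2\pmod{\cR}.
\]
The missed residue would require $\nu^2+\nu\equiv3\pmod5$, which is impossible.
\end{proof}

\subsection{Balanced systems}

Let $1\le j\le r+1$. For a $j$-set $J$, let $s_J$ be the combination in which each flag $(a,\lambda)$ with $\supp(a)=J$ has coefficient $s(a,\lambda)$.

\begin{definition}
A \emph{balanced system of level $j$} is a pair $(N,P)$, where $N$ is a null $j$-graph and $P$ is a combination of centers of level $j$, such that $\partial P-\sum_{J\in N}s_J$ is divisible by $M$ and vanishes on all primary flags.
\end{definition}

\begin{lemma}\label{lem:balanced}
If $N$ is a null $j$-graph, then $S(N^*)\in\cL_j$. If $(N,P)$ is a balanced system of level $j$, then $S(N^*)-DP\in\cL_{j+1}$.
\end{lemma}

\begin{proof}
Let $X$ be the set used to form $N^*$, and write $S(N^*)=\sum_{J\in N}S_J$, where $S_J$ consists of the points whose support outside $X$ is $J$. Let $Y$ be new, and let $f_J$ be given by Lemma~\ref{lem:realize} for the polynomials in Proposition~\ref{prop:standard}. Every bijection $J\to J'$, extended by the identity on $X\cup Y$, carries $S_J$ to $S_{J'}$ and $f_J$ to $f_{J'}$. Put $f=\sum_{J\in N}f_J$.

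Let $|\supp(c)|\le j$ and $\wt(c)\le r+1$, and put $I=\supp(c)\setminus(X\cup Y)$. Each of $\Phi_c(S_J)$ and $\Phi_c(f_J)$ takes one value for all $J\supseteq I$ and vanishes for the other $J$. If $|I|<j$, then \eqref{eq:null} shows that $\Phi_c(S(N^*))$ and $\Phi_c(f)$ are divisible by $m_0$. By Lemma~\ref{lem:lattice}, this already proves the first assertion. If $|I|=j$, only $J=I$ can contribute, and $\Phi_c(S_I)=\Gamma_c=T\Phi_c(f_I)$. In both cases,
\begin{equation}\label{eq:first}
 \Phi_c\bigl(S(N^*)-Df\bigr)\equiv0\pmod{m_0}.
\end{equation}

Let $f'$ be the part of $f$ of level exactly $j$. By Lemma~\ref{lem:realize}, $\partial f'$ agrees with $\sum_{J\in N}s_J$ on flags whose support avoids $Y$. On the other flags it is divisible by $M/j!$, by the same symmetry argument. Hence $g=f'-P$ satisfies $\partial g\equiv0\pmod{M/j!}$. With $i=|\supp(c)|$, counting the traces on $j$-sets containing $\supp(c)$ gives
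\[
 \binom{r+j-i}{j-i}\Phi_c(g)=\sum_{(a,\lambda):\,a\succeq c}(\partial g)(a,\lambda)\,h_{a-c}h_\lambda.
\]
The binomial coefficient divides $(2r+1)!$, so $\Phi_c(g)\equiv0\pmod{m_0}$.

Now put $\varphi=S(N^*)-DP-D(f-f')=S(N^*)-Df+Dg$. By \eqref{eq:T} and \eqref{eq:first}, $\Phi_c(\varphi)\equiv0\pmod{m_0}$ whenever $|\supp(c)|\le j$. By Lemma~\ref{lem:level} and the condition on primary flags, $\varphi$ vanishes on points of support size at most $j$. Lemma~\ref{lem:lattice} gives $\varphi\in\cL_{j+1}$. Since also $D(f-f')\in\cL_{j+1}$, the proof is complete.
\end{proof}

The strict inequalities in Proposition~\ref{prop:standard} give part (iii) of the next lemma.

\begin{lemma}\label{lem:unfold}
For $1\le j\le r+1$, there is a balanced system $(N,P)$ of level $j$ in which $P$ is a set and
\begin{enumerate}[label=\textup{(\roman*)}]
\item the supports of two distinct members of $P$ share at most $j$ coordinates;
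\item $P$ contains a copy of every center of level $j$;
\item every nonprimary $j$-flag has a copy $(a,\lambda)$ with $(\partial P)(a,\lambda)>0$ and $\supp(a)\notin N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=\{1,\dots,r+j\}$, and choose an integer $L$ larger than every $s(a,\lambda)$. Form a multiset $Z$ from all centers with support $Q$, taking those with at least $r$ units $M$ times and the others $LM$ times. A flag $(a,\lambda)$ supported in $Q$ occurs as a trace $2^rMb(\lambda)$ times if it is tight, and $2^rLMb(\lambda)$ times otherwise.

For each $j$-set $J\subseteq Q$, we can therefore divide $Z$ into $2^rM$ \emph{standard classes}, in each of which the traces on $J$ sum to $s_J$, and one \emph{surplus class}. In the surplus class no primary flag on $J$ occurs, and every other flag on $J$ occurs a positive multiple of $M$ times. Take a large prime $p$, label these classes by distinct elements of $\F_p$, and let $c_J(z)$ be the label of the class of $z$.

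We now move different classes to different $j$-sets. For $i\in Q$, let $A_i$ be an $\F_p$-space with one component $y_{i,J}$ for each $j$-set $J$ satisfying $i\in J\subseteq Q$, and with one extra component. On $\prod_{i\in Q}A_i$, put
\[
 \psi_J(y)=\sum_{i\in J}y_{i,J},\qquad W=\bigcap_J\ker\psi_J.
\]
Let $\pi_K$ be the projection to $A_K=\prod_{i\in K}A_i$. The forms $\psi_J$ involve disjoint sets of variables, and every $J'\ne J$ has an element outside $J$. Hence $\pi_J(W)$ is the whole hyperplane $\psi_J=0$ of $A_J$. The subspaces $W\cap\ker\pi_J$ thus have equal dimension. Since $p$ is large, they have a common complement $C$ in $W$.

For each member $z$ of $Z$, choose $y^z$ independently and uniformly subject to $\psi_J(y^z)=c_J(z)$ for all $J$. Use the disjoint union of the $A_i$ as a set of coordinates. For every $y\in y^z+C$, put into $P$ the center with entry $z_i$ at the coordinate $y_i\in A_i$, for $i\in Q$. Then (ii) holds.

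The map $\pi_J$ sends $y^z+C$ bijectively onto the hyperplane $\psi_J=c_J(z)$ of $A_J$. Regard $w\in A_J$ as a $j$-set of coordinates. The traces of $P$ on $w$ are then copies of the traces on $J$ of the class labeled $\psi_J(w)$, and there are none if this label is unused. Let $N$ consist of all $w$, over all $J$, for which $\psi_J(w)$ labels a standard class. If all but one of the entries of $w\in A_J$ are fixed, then exactly $2^rM|A_i|/p$ choices of the remaining entry in $A_i$ give an edge. So $N$ is null, $(N,P)$ is balanced, and the surplus classes give (iii).

Two centers arising from the same member of $Z$ share fewer than $j$ coordinates. Centers arising from distinct members $z,z'$ can share $j+1$ coordinates only if $\pi_K(y^z-y^{z'})\in\pi_K(C)$ for some $(j+1)$-set $K$. For a $j$-set $J\subset K$, the extra components give $\dim\pi_K(W)>\dim\pi_J(W)=\dim C$. Each such event therefore has probability at most $1/p$. The number of events does not depend on $p$, so some choice satisfies (i). In particular, $P$ is a set.
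\end{proof}

\subsection{Separating signed centers}

The following lemma adapts the splitting and elimination operations of \cite{KeShort} to traces.

\begin{lemma}\label{lem:separate}
Let $j\ge1$. Let $f$ be a combination of centers of level $j$, all supported in a finite set $U$, with $\partial f\ge0$. There are sets $P^+,P^-$ of centers of level $j$ with $\partial P^+-\partial P^-=\partial f$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\supp(z)\cap U|\le j$ for $z\in P^+$, and $|\supp(z)\cap U|<j$ for $z\in P^-$;
\item every $j$-set not contained in $U$ lies in the support of at most one member of $P^+$ and of at most one member of $P^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=r+j$, take a large prime $p$, and let $C\subseteq\F_p^q$ consist of the evaluations at $1,\dots,q$ of the polynomials of degree less than $j$. Given the nonzero entries $z_1,\dots,z_q$ of a center, identify a word $w\in\F_p^q$ with the center having entry $z_k$ at the coordinate $(k,w_k)$. In a coset of $C$, any values in any $j$ positions are taken by exactly one word. Thus all cosets have the same image under $\partial$.

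For a coset $C'=C+w$ and a $j$-set $J$ of positions, let $w^J\in C'$ be the word vanishing on $J$. By Lagrange interpolation, $w^J_k$ for $k\notin J$ is a linear form in $w$ involving exactly the positions $J\cup\{k\}$. Since $p$ is large, we can choose $w$ so that, for each $k$, the values $w^J_k$ with $k\notin J$ are nonzero and pairwise distinct.

\emph{Splitting.} Write $f$ as a sum of terms $\pm z$. For each term, identify $z$ with the zero word, take all other coordinates new, and replace $z$ by $C'-(C\setminus\{0\})$. This preserves $\partial f$ and gives (ii). Call the centers $w^J$ \emph{near}. Each near center has the sign of the term that was split, and it meets $U$ in exactly $j$ coordinates. All other centers meet $U$ in fewer than $j$ coordinates. The supports of the near centers are pairwise disjoint outside $U$.

\emph{Elimination.} Only near centers have traces inside $U$. Since $\partial f\ge0$, we can match the negative near centers $z^-$ to distinct positive near centers $z^+$ with the same trace inside $U$. The centers in a matched pair have the same type and agree on the $j$-set $J$ in which their supports meet. Hence there is a copy of $(C,C')$ in which $z^+=0$ and $z^-=w^J$, with all other coordinates new. Replace the signed pair $z^+-z^-$ by
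\[
 (C'\setminus\{w^J\})-(C\setminus\{0\}).
\]
This preserves $\partial f$. The inserted centers meet $U$ in proper subsets of $J$, so (i) holds after all pairs are treated.

To check (ii), consider a $j$-set in the support of an inserted center. If it lies in $\supp(z^+)$ or in $\supp(z^-)$, then one center containing it has been exchanged for one of the same sign. Otherwise it occurs once with each sign in this replacement, and it either contains a new coordinate or meets both $\supp(z^+)\setminus U$ and $\supp(z^-)\setminus U$. Such a set occurs nowhere else, because $z^+$ and $z^-$ come from different splittings and near centers are disjoint outside $U$.
\end{proof}

\subsection{Exactly covered pieces}\label{sec:pieces}

\begin{proposition}\label{prop:step}
Let $1\le j\le r+1$. Suppose that $F$ is regular, that $\Omega$ is a finite set of centers with disjoint shadows, and that $S(F)-D\Omega\in\cL_j$. Then there are a regular $F'\supseteq F$ and a finite set $\Omega'\supseteq\Omega$ with disjoint shadows such that
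\[
 S(F')-D\Omega'\in\cL_{j+1}
\]
and every edge of $F'\setminus F$ has size at least $j$.
\end{proposition}

\begin{proof}
We enlarge $F$ only by edge-disjoint cones over null $j$-graphs. By Lemma~\ref{lem:cone}, it stays regular.

First suppose that a $j$-set $J\notin F$ is the support of a point covered by $\Omega$. Add the cone over a complete $j$-partite $j$-graph with parts of size $M$ which has $J$ as an edge and otherwise uses new coordinates. By Lemma~\ref{lem:balanced}, the hypothesis is preserved. We may thus assume that $S(F)-D\Omega$ is nonnegative on points of support size $j$.

Choose a combination $f$ of centers of level $j$ with
\begin{equation}\label{eq:state}
 S(F)-D\Omega-Df\in\cL_{j+1}.
\end{equation}
By Lemma~\ref{lem:level}, $\partial f$ is nonnegative on primary flags. Suppose that it is negative on another flag $(a,\lambda)$. By Lemma~\ref{lem:unfold}(iii), there is a copy $(N,P)$ of the system of that lemma with $(\partial P)(a,\lambda)>0$ and $\supp(a)\notin N$, all coordinates outside $\supp(a)$ being new. Every edge of $N^*$ contains a new coordinate. Replace $F$ by $F\cup N^*$ and $f$ by $f+P$. This preserves \eqref{eq:state} by Lemma~\ref{lem:balanced}, raises the chosen entry of $\partial f$, and lowers none. After finitely many steps, $\partial f\ge0$.

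Let $U$ contain all coordinates used so far, and take $P^+,P^-$ from Lemma~\ref{lem:separate}. For each $z\in P^-$, choose a copy $(N_z,P_z)$ of the system in Lemma~\ref{lem:unfold} with $z\in P_z$ and with all coordinates outside $\supp(z)$ new. Put
\[
 F'=F+\sum_{z\in P^-}N_z^*,\qquad
 \Omega'=\Omega+P^++\sum_{z\in P^-}(P_z\setminus\{z\}).
\]
An edge of $N_z^*$ without new coordinates is a $j$-subset of $\supp(z)$. By Lemma~\ref{lem:separate}, it is contained neither in $U$ nor in the support of another member of $P^-$. Hence the sum defining $F'$ is a disjoint union. Moreover,
\[
 S(F')-D\Omega'
 =\bigl(S(F)-D\Omega-Df\bigr)+D(f-P^++P^-)+\sum_{z\in P^-}\bigl(S(N_z^*)-DP_z\bigr).
\]
Each term lies in $\cL_{j+1}$, by \eqref{eq:state} and Lemma~\ref{lem:balanced}. For the middle term we use the balanced system $(\varnothing,f-P^++P^-)$.

Finally, two summands of $\Omega'$ which are not both in $\Omega$ share at most $j$ support coordinates. If one belongs to some $P_z\setminus\{z\}$, this follows from Lemma~\ref{lem:unfold}(i), because $P_z$ meets the rest of the construction only in $\supp(z)$. In the other cases it follows from Lemma~\ref{lem:separate}. A point covered twice would therefore have support size at most $j$. On such points, however, $D\Omega'=S(F')\le1$. Thus $\Omega'$ is a set with disjoint shadows.
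\end{proof}

\begin{corollary}\label{cor:pieces}
For $0\le j\le r+1$, there is a regular hypergraph $F_j$ whose smallest edges have size $j$ and for which $S(F_j)$ is partitioned by shadows. For $j=0$, the centers may be required to include any given finite set $\Omega_0$ with disjoint shadows.
\end{corollary}

\begin{proof}
For $j\ge1$, start with $\Omega=\varnothing$ and the cone $F$ over a nonempty null $j$-graph. Then $S(F)\in\cL_j$ by Lemma~\ref{lem:balanced}. Apply Proposition~\ref{prop:step} at the levels $j,\dots,r+1$. The final difference lies in $\cL_{r+2}=\{0\}$.

For $j=0$, start with $F=K_\nu$. By Lemma~\ref{lem:lattice}, every combination of points lies in $\cL_0$. So there is a combination $f$ of centers of level $0$ with $S(F)-D\Omega_0-Df\in\cL_1$. Choose a set $P$ of centers of level $0$, with pairwise disjoint new supports, in which the number of centers of each type is congruent modulo $m_0$ to the total coefficient of that type in $f$. Then $\Phi_0(f-P)\equiv0\pmod{m_0}$, so $D(f-P)\in\cL_1$ by \eqref{eq:T} and Lemma~\ref{lem:lattice}. Now apply Proposition~\ref{prop:step} at the levels $1,\dots,r+1$, starting from $\Omega=\Omega_0\cup P$.
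\end{proof}

Every support coordinate of a center occurs in some point of its shadow. The centers in Corollary~\ref{cor:pieces} are therefore supported on the vertex set of $F_j$.

\subsection{Assembling the pieces}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first fix finitely many pieces, independently of $n$. Put $M_{r+1}=m_1$, and let $j$ run from $r+1$ down to $0$. For each residue class modulo $M_j$ satisfying \eqref{eq:admissible}, choose a representative $\nu\ge r+1$ and a $(\nu,M_j)$-regular piece $F_{j,\nu}$ from Corollary~\ref{cor:pieces}, using $\Omega_0$ when $j=0$. If $j\ge1$, let $M_{j-1}$ be a common multiple of $M_j$ and all the numbers $j!\,\Delta(F_{j,\nu}^{(j)})$. Here $F_{j,\nu}^{(j)}$ is taken on the whole vertex set of $F_{j,\nu}$.

Let $n$ be large and satisfy \eqref{eq:admissible}. Write $F_j$ for the piece belonging to the class of $n$ modulo $M_j$. Place one copy of $F_0$ in $K_n$, keeping the first $m$ coordinates fixed.

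Let $1\le j\le r+1$. Suppose that edge-disjoint copies of $F_0,\dots,F_{j-1}$ have been placed in $K_n$, that they contain all edges of size less than $j$, and that every $(j-1)$-set lies in the vertex sets of $O(1)$ of them. Implicit constants do not depend on $n$. Let $G$ be the $j$-graph of unused $j$-sets, and let $\mathcal O$ consist of the $(j+1)$-sets lying in the vertex set of a placed copy.

Every $(j-1)$-set lies in $n-O(1)$ edges of $G$, and every $j$-set lies in $O(1)$ edges of $\mathcal O$. Both $K_n$ and the placed copies are $(n,M_{j-1})$-regular, and hence so is the hypergraph of unused edges. It has no edge of size $j-1$, so \eqref{eq:regular} shows that $G$ is $M_{j-1}$-null. By \eqref{eq:null}, Theorem~\ref{thm:GKLO} applies with $H=F_j^{(j)}$.

Extend each copy of $H$ in the resulting decomposition to a copy of $F_j$ on the same vertex set. This vertex set shares at most $j$ vertices with that of any other copy, old or new. Hence the edges of size greater than $j$ cause no overlap. Every $j$-set lies in $O(1)$ vertex sets, so the induction continues.

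After step $r+1$, the hypergraph $K_n$ is a disjoint union of copies $F$ of the pieces. The sets $S(F)$ partition $S^n(r+1)$, and each is partitioned by shadows of centers in $\Z^n$. These centers form a complete covering containing $\Omega_0$. For given $r$ and $m$ there are finitely many sets $\Omega_0$, so the threshold depends only on $r$ and $m$.
\end{proof}

\section{Nonexistence of Complete Coverings}\label{sec:non}

Let $\Omega$ be a complete covering of $B^n(r)$, and put $\Omega(a)=\{z\in\Omega:a\preceq z\}$. As in \cite{ZZ}, we compare a lower bound for $|\Omega(a)|$, where $\wt(a)=r-1$, with an average. Here the lower bound comes from rounding twice, in the manner of Sch\"onheim \cite{Sch}.

Let $\mathcal A$ be the set of vectors of type $(1^{r-1})$ in $\Z^n$. Each $a\in\mathcal A$ has
\[
 v=2n-r+1
\]
\emph{outward directions}, that is, signed unit vectors $u$ with $\wt(a+u)=r$.

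\begin{lemma}\label{lem:mean}
For fixed $r\ge5$, the mean $\overline\omega$ of $|\Omega(a)|$ over $a\in\mathcal A$ satisfies
\[
 (r+1)(r+2)\,\overline\omega=v(v+2r)+r(r+1)+r-1+O(1/n).
\]
\end{lemma}

\begin{proof}
Fix $a\in\mathcal A$. There are $\binom v2-(n-r+1)$ points $a+u+u'$ with outward directions $u\ne\pm u'$, and $v$ points $a+2u$. Suppose that $z\in\Omega(a)$ and that $z-a$ has $k$ nonzero entries, $l$ of which are not units. Then $z$ covers $\binom k2$ points of the first kind and $l$ of the second. With $\varepsilon(z,a)=\binom{r+2}2-\binom k2-(r+1)l$, we obtain
\begin{equation}\label{eq:link}
 \binom{r+2}2|\Omega(a)|=\binom v2-(n-r+1)+(r+1)v+\sum_{z\in\Omega(a)}\varepsilon(z,a).
\end{equation}
When $z-a$ has type $(1^{r+2})$, $(2,1^r)$, $(2,2,1^{r-2})$, or $(3,1^{r-1})$, the value of $\varepsilon(z,a)$ is $0$, $0$, $-1$, or $r$, respectively.

Call $\wt(x)-|\supp(x)|$ the \emph{excess} of $x$. It is monotone under $\preceq$. A center of excess at least three dominates a vector of excess three and weight at most $6\le r+1$. It therefore covers a point of support size at most $r-2$. So $\Omega$ contains only $O(n^{r-2})=O(|\mathcal A|/n)$ such centers. For all other centers, $z-a$ has one of the four types above.

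There are $\binom{r-1}2|\mathcal A|$ points of type $(2,2,1^{r-3})$. Among centers of excess at most two, only those of type $(2,2,1^{2r-3})$ cover them. Each of these centers covers $\binom{2r-3}{r-3}$ such points and has $\varepsilon(z,a)=-1$ for $\binom{2r-3}{r-1}$ vectors $a\in\mathcal A$. Likewise, there are $(r-1)|\mathcal A|$ points of type $(3,1^{r-2})$, and the relevant centers have type $(3,1^{2r-2})$. Each covers $\binom{2r-2}{r-2}$ such points and has $\varepsilon(z,a)=r$ for $\binom{2r-2}{r-1}$ vectors $a\in\mathcal A$. Up to $O(1/n)$, the mean of the last sum in \eqref{eq:link} is thus
\[
 -\binom{r-1}2\frac{\binom{2r-3}{r-1}}{\binom{2r-3}{r-3}}
 +r(r-1)\frac{\binom{2r-2}{r-1}}{\binom{2r-2}{r-2}}
 =-\binom r2+r^2=\binom{r+1}2.
\]
Average \eqref{eq:link}, multiply by two, and use $2(n-r+1)=v-r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Suppose that $\Omega$ exists. A vector $c$ of weight $r$ is dominated by at least $2n-r$ points, and each member of $\Omega(c)$ covers at most $r+1$ of them. Hence
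\[
 |\Omega(c)|\ge\left\lceil\frac{2n-r}{r+1}\right\rceil=\beta.
\]
For $a\in\mathcal A$ and $z\in\Omega(a)$, the vector $z-a$ is a sum of $r+2$ outward directions. Counting the first and second occurrences of each direction $u$ gives
\[
 (r+2)|\Omega(a)|\ge\sum_u\bigl(|\Omega(a+u)|+|\Omega(a+2u)|\bigr)\ge v(\beta+1).
\]
Modulo $r+2$ we have $v\equiv3-\beta$, so $v(\beta+1)\equiv4-(\beta-1)^2\equiv1$. Consequently,
\[
 (r+2)|\Omega(a)|\ge v(\beta+1)+r+1\qquad\text{for every }a\in\mathcal A.
\]
On the other hand, $v+2r=(r+1)(\beta+1)$, and Lemma~\ref{lem:mean} gives
\[
 (r+2)\,\overline\omega=v(\beta+1)+r+1-\frac2{r+1}+O(1/n).
\]
These estimates are incompatible for large $n$.
\end{proof}

\section{Conclusion and Further Remarks}\label{sec:conclusion}

For every radius, a Lee sphere can be surrounded exactly in a set of dimensions of positive density. By \cite{CHL}, none of these configurations with $n\ge3$ and $r\ge2$ extends to a tiling. In these dimensions, the obstruction to a perfect Lee code lies beyond the first shell.

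Theorem~\ref{thm:main} has two further consequences. By the transfer result in \cite[Section II]{ZZ}, optimal local structures in the sense of \v{S}pacapan exist in every product of $n$ cycles of length at least $6r+3$, provided that $n$ is large and satisfies \eqref{eq:admissible}. Also, every interval $[n-r,n]$ contains a dimension satisfying \eqref{eq:admissible}, and $|S^n(r+1)|$ is a polynomial in $n$. Hence, in every large dimension, disjoint shadows can cover a $1-O(1/n)$ proportion of $S^n(r+1)$.

Our results do not classify all large dimensions. In the residue classes outside \eqref{eq:admissible}, the residue in Remark~\ref{rem:method} equals the mean $r$ for one support size, so Lemma~\ref{lem:unfold}(iii) is no longer available. Theorem~\ref{thm:non} shows that new obstructions can then appear, and it remains open whether there are others. The first open case is $r=2$ with $3\mid n$, which contains the example of Zhang and Zhou. The threshold $n_0$ given by our proof is very large, and it would also be of interest to find the least dimension $n\ge3$ admitting a complete covering of a given radius.

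\appendices

\section{The Order of $e_1^d$ Modulo $\cR$}

\begin{lemma}\label{lem:order}
If $3\le d\le(r+1)/2$, then the order $\omega$ of $e_1^d$ modulo $\cR$ is at most $\binom rd$.
\end{lemma}

\begin{proof}
For $d=3$, formula \eqref{eq:rho} gives $2\rho_2(e_1)-(r+1)\rho_1(e_1^2)=(r+1)e_1^3$, and $r+1\le\binom r3$ because $r\ge5$.

Let $d\ge4$. All computations below take place in degrees at most $d\le r$, and an element of $\Lambda$ used as an operator acts by multiplication. Let $\delta_k$ be the derivation with $\delta_ke_i=e_{i+k}-e_ke_i$. If $\mu$ is padded to length $\ell$, then $(\delta_k+\ell e_k)e_\mu$ is the sum of the $\ell$ monomials obtained by raising one entry of $\mu$ by $k$. Hence $A=\delta_1+(r+1)e_1$ commutes with $A'=\delta_2+(r+1)e_2$, and
\[
 \rho_1=A,\qquad 2\rho_2=(A+e_1)^2-(A'+e_2).
\]
Put
\[
 \kappa_2=\delta_1e_1=e_2-e_1^2,\qquad
 \kappa_3=\delta_1\kappa_2=e_3-3e_1e_2+2e_1^3,\qquad
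 B=A'+2\kappa_2.
\]
Since $Ae_1-e_1A=\kappa_2$ as operators, we have $2\rho_2=A(A+2e_1)-B$. Thus $A$ and $B$ take values in $\cR$, and so does $AB-BA=2\kappa_3$. Using $\delta_2e_1=\kappa_3+2e_1\kappa_2$, we find
\begin{align*}
 A(e_1^{d-1})&=(d-1)\kappa_2e_1^{d-2}+(r+1)e_1^d,\\
 B(e_1^{d-2})-A(e_1^{d-1})&=(d-2)\kappa_3e_1^{d-3}+(r+d)\kappa_2e_1^{d-2}.
\end{align*}
The second identity gives $2(r+d)\kappa_2e_1^{d-2}\in\cR$. The first then gives $2(r+1)(r+d)e_1^d\in\cR$. Together with $\rho_d(1)=\binom{r+d}de_1^d$, this shows that
\[
 \omega\ \text{ divides }\ \gcd\left(2(r+1)(r+d),\binom{r+d}d\right).
\]
If $d=4$ and $r\ge12$, then $2(r+1)(r+4)\le\binom r4$. If $d\ge5$ and $r\ge11$, then $2(r+1)(r+d)\le(r+1)(3r+1)\le\binom r5\le\binom rd$. The remaining pairs are as follows.
\[
\begin{array}{c|ccccccc}
(r,d)&(7,4)&(8,4)&(9,4)&(10,4)&(11,4)&(9,5)&(10,5)\\\hline
\gcd&22&9&65&77&15&14&33\\
\binom rd&35&70&126&210&330&126&252
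\end{array}
\]
In each case the bound holds.
\end{proof}

\end{document}
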